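\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{plain}
\newcommand{\customname}{}
\newtheorem*{custominner}{\customname}
\newenvironment{custom}[1]{\renewcommand{\customname}{#1}\begin{custominner}}{\end{custominner}}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
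\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Complex structures and ergodic affine maps]{Modified Lie algebras and complex structures preserved by ergodic affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Zhang asked whether a complex structure on a compact quotient of a Lie group that is preserved by an ergodic affine map becomes left-invariant after a change of the homogeneous structure. We show that this is always true on a finite cover, that on a nilmanifold one needs neither a cover nor a different group, and that in general the cover cannot be avoided. The main tool is a modification of the Lie bracket built from the eigenfunctions of the map.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M=\Gamma\backslash G$ be a compact quotient of a simply connected Lie group by a lattice. Such a manifold may carry complex structures that have little to do with $G$; this happens already for real tori \cite{Bla53}. One expects them to disappear when the complex structure is required to have a dynamically rich automorphism, as in Ghys's work on holomorphic Anosov diffeomorphisms \cite{Ghy95}.

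Zhang \cite{Zha26} proved that a complex structure preserved by a weakly mixing affine automorphism of $M$ is left-invariant. He also showed, by an example on a real torus of dimension ten, that ergodicity is not enough. His example is still biholomorphic to a complex torus, by a map that is not affine. This led him to ask whether a complex structure preserved by an ergodic affine automorphism can be made left-invariant by changing the homogeneous structure.

We answer this question. An ergodic affine map has a dense orbit, and this is all that our positive results use. In Section~\ref{modifications} we twist the left-invariant frame by eigenfunctions of the map and obtain the following.

\begin{custom}{Theorem \ref{general}}
Let $f$ be an affine automorphism of $M=\Gamma\backslash G$ with a dense orbit. There is a finite abelian cover $M'\to M$ and an identification $M'=\Gamma'\backslash G'$ such that $f$ lifts to an affine automorphism of $M'$ and every smooth $f$-invariant tensor field lifts to a left-invariant one.
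\end{custom}

The group $G'$ is usually different from $G$, and need not be nilpotent when $G$ is. For complex structures on nilmanifolds we can nevertheless return to the original group. This is done in Section~\ref{nilmanifolds}.

\begin{custom}{Theorem \ref{nil}}
Let $f$ be an affine automorphism with a dense orbit of a nilmanifold $M$, and let $J$ be an $f$-invariant complex structure. There is a diffeomorphism $h$ of $M$, homotopic to the identity, such that $h_*J$ is left-invariant and $hfh^{-1}$ is affine.
\end{custom}

The map $h$ is given by an explicit formula. As a consequence, a holomorphic automorphism that is bi-Lipschitz conjugate to an ergodic affine map of a nilmanifold is an affine automorphism of a complex nilmanifold (Corollary~\ref{lipschitz}). In Section~\ref{counterexample} we show that without a cover the answer to Zhang's question is negative.

\begin{custom}{Theorem \ref{counter}}
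There is a compact quotient $M$ of $SL_2(\IC)\times SL_2(\IC)\times\IC$ with a complex structure $J$, preserved by an ergodic right translation, such that $(M,J)$ is not biholomorphic to any compact quotient of a Lie group with a left-invariant complex structure.
\end{custom}

Several ingredients are classical. The constancy of the derivative cocycle is also the viewpoint of \cite{Zha26}, and our reduction of this cocycle is a smooth form of the Mackey range \cite{Zim84}. Brackets of the type we use were introduced by Gordon and Wilson \cite{GW88}, and the passage back to a nilpotent group is a version of the nilshadow of Auslander and Green \cite{AG66}. The map to a quotient of the complexified group goes back to Snow \cite{Sno86}. For nilpotent groups it was shown to be bijective in \cite{HRSTW26}.

The counterexample depends on a semisimple factor, so one case between Theorems~\ref{nil} and~\ref{counter} remains.

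\begin{custom}{Question}
Can the cover in Theorem~\ref{general} be avoided for complex structures when $G$ is solvable?
\end{custom}

\section{Modifications of homogeneous structures}\label{modifications}

In this section no complex structure appears. We fix the notation in Section~\ref{basic}, describe the invariant tensor fields of an affine map in Section~\ref{tensors}, and use this description in Section~\ref{modified} to produce the new Lie algebra.

\subsection{Homogeneous structures and affine maps}\label{basic}

Let $M$ be a compact connected manifold.

\begin{defin}
A \textbf{homogeneous structure} on $M$ is a real Lie algebra $\fg$ together with a $\fg$-valued $1$-form $\omega$ that is an isomorphism on each tangent space and satisfies
\[d\omega(U,V)=-[\omega(U),\omega(V)].\]
A diffeomorphism $f$ is \textbf{affine} if $f^*\omega=L\omega$ for some $L\in\Aut(\fg)$.
\end{defin}

Giving a homogeneous structure is the same as identifying $M$ with a quotient $\Gamma\backslash G$, where $G$ is simply connected with Lie algebra $\fg$ and $\omega$ is the Maurer--Cartan form \cite[Chapter~3]{Sha97}. We use the same letter for an automorphism of $\fg$ and of $G$. An affine map then lifts to a map $x\mapsto aL(x)$ of $G$.

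Through $\omega$, a tensor field on $M$ is a function $\sigma\colon M\to V$, where $V$ is a tensor product of copies of $\fg$ and $\fg^*$. It is left-invariant if this function is constant, and it is $f$-invariant if $\sigma\circ f=L\cdot\sigma$.

\subsection{Invariant tensor fields}\label{tensors}

For the rest of this section $f$ is an affine map with a dense orbit. Continuous $f$-invariant functions are therefore constant. A \textbf{smooth eigenfunction} with eigenvalue $\lambda$ is a smooth map $\phi\colon M\to U(1)$ with $\phi\circ f=\lambda\phi$. It is determined by $\lambda$ up to a constant factor.

\begin{lem}\label{spectral}
Let $\sigma\colon M\to V$ be a smooth $f$-invariant tensor field. Then $\sigma$ is a finite sum $\sum_\lambda\phi_\lambda v_\lambda$, where $v_\lambda\in V_\IC$ satisfies $Lv_\lambda=\lambda v_\lambda$ and $\phi_\lambda$ is a smooth eigenfunction with eigenvalue $\lambda$.
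\end{lem}

\begin{proof}
For each $x$ the vectors $L^k\sigma(x)=\sigma(f^kx)$, $k\in\IZ$, are bounded. By the Jordan normal form, $\sigma(x)$ is a sum of eigenvectors of $L$ with eigenvalues of modulus one. The component $\sigma_\lambda$ in the $\lambda$-eigenspace is smooth and satisfies $\sigma_\lambda\circ f=\lambda\sigma_\lambda$. If $x$ has a dense orbit, all values of $\sigma_\lambda$ lie in $U(1)\cdot\sigma_\lambda(x)$.
\end{proof}

Let $L_e$ be the elliptic part of $L$. It acts by $\mu/|\mu|$ on the generalised $\mu$-eigenspace of $L$ in $\fg_\IC$, and hence in every $V_\IC$. It is an automorphism of $\fg$ commuting with $L$. The closure
\[T=\overline{\{L_e^k\mid k\in\IZ\}}\subset\Aut(\fg)\]
is a compact abelian Lie group.

Let $E$ be the group of those characters $\psi$ of $T$ for which $\psi(L_e)$ is the eigenvalue of a smooth eigenfunction. Put $T_0=\bigcap_{\psi\in E}\ker\psi$, so that $E$ is the character group of $T/T_0$. Fix $x_0\in M$. For $\psi\in E$ let $\phi_\psi$ be the corresponding eigenfunction with $\phi_\psi(x_0)=1$. By uniqueness $\phi_{\psi\psi'}=\phi_\psi\phi_{\psi'}$, so there is a smooth map
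\[\chi\colon M\to T/T_0,\qquad \psi\circ\chi=\phi_\psi\quad\text{for all }\psi\in E.\]
It satisfies $\chi(x_0)=1$ and $\chi\circ f=L_e\chi$. Its image is closed and contains the powers of $L_e$. Thus $\chi$ is surjective and $T/T_0$ is connected.

\begin{prop}\label{reduction}
If $\sigma$ is a smooth $f$-invariant tensor field, then $T_0$ fixes $\sigma(x_0)$, and $\sigma(x)=\chi(x)\cdot\sigma(x_0)$ for all $x\in M$.
\end{prop}

\begin{proof}
Write $\sigma$ as in Lemma~\ref{spectral}, with $v_\lambda\neq0$ and $\phi_\lambda(x_0)=1$. Since $|\lambda|=1$ we have $L_ev_\lambda=\lambda v_\lambda$. So $T$ acts on $v_\lambda$ by a character $\psi$ with $\psi(L_e)=\lambda$. This character belongs to $E$, and $\phi_\lambda=\psi\circ\chi$. Hence $T_0$ fixes $v_\lambda$ and $\phi_\lambda(x)v_\lambda=\chi(x)v_\lambda$.
\end{proof}

\subsection{The modified Lie algebra}\label{modified}

Choose a subtorus $T_1\subset T$ that maps onto $T/T_0$ with finite kernel
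\[F=T_0\cap T_1.\]
We identify the Lie algebra of $T/T_0$ with $\ft=\Lie T_1$, an abelian algebra of derivations of $\fg$.

The $\ft$-valued $1$-form $\chi^{-1}d\chi$ is closed and $f$-invariant, so Proposition~\ref{reduction} applies to its components. If $\eta\colon\fg\to\ft$ is its value at $x_0$, then $\eta$ is $T_0$-invariant and
\begin{equation}\label{dchi}
\chi^{-1}d\chi=\eta\circ\chi^{-1}\circ\omega.
\end{equation}
We define
\begin{equation}\label{bracket}
[X,Y]'=[X,Y]+\eta(X)Y-\eta(Y)X\qquad(X,Y\in\fg).
\end{equation}

\begin{theo}\label{general}
Let $f$ be an affine automorphism of $M=\Gamma\backslash G$ with a dense orbit. Then \eqref{bracket} is a Lie bracket. There is a finite abelian cover $M'\to M$ with a homogeneous structure modelled on this bracket, such that $f$ lifts to an affine automorphism of $M'$ and every smooth $f$-invariant tensor field lifts to a left-invariant one.
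\end{theo}

\begin{proof}
The manifold
\[P=\{(x,t)\in M\times T_1\mid tT_0=\chi(x)\}\]
is a principal $F$-bundle over $M$. Let $M'$ be the component of $(x_0,1)$ and let $\tau\colon M'\to T_1$ be the second projection. Put $\theta=\tau^{-1}\omega$. By \eqref{dchi} we have $\tau^{-1}d\tau=\eta\circ\theta$, and $\tau$ takes values in $\Aut(\fg)$. Therefore
\begin{equation}\label{mc}
\begin{split}
d\theta(U,V)&=-\eta(\theta U)\theta V+\eta(\theta V)\theta U-[\theta U,\theta V]\\
&=-[\theta U,\theta V]'.
\end{split}
\end{equation}
So the vector fields $\theta^{-1}(X)$, $X\in\fg$, form a Lie algebra with bracket $[\,,\,]'$, and $\theta$ is a homogeneous structure on $M'$.

With respect to $\theta$, the lift of an invariant tensor field $\sigma$ is the function $\tau^{-1}\sigma$. By Proposition~\ref{reduction} it is the constant $\sigma(x_0)$.

Finally choose $t_1\in T_1$ with $t_1T_0=L_eT_0$. Then $f'(x,t)=(fx,t_1t)$ is a lift of $f$ to $P$. The group $F$ permutes the components of $P$ transitively, so after multiplying $t_1$ by an element of $F$ we may assume that $f'$ preserves $M'$. As $L$ commutes with $T$, we get $f'^*\theta=t_1^{-1}L\,\theta$. By \eqref{mc} the linear map $t_1^{-1}L$ preserves $[\,,\,]'$, so $f'$ is affine.
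\end{proof}

\begin{rem}
If $f$ is weakly mixing then $T_0=T$, $M'=M$ and $\theta=\omega$. We recover the conclusion of \cite{Zha26} for smooth structures.
\end{rem}

\section{Nilmanifolds}\label{nilmanifolds}

From now until Section~\ref{counterexample} the group $G$ is nilpotent. We first study complex structures for the bracket \eqref{bracket} by algebraic means, and then apply the result to the manifold.

\subsection{Complex structures on modified nilpotent Lie algebras}

Let $\dim\fg=2n$ and let $T_1\subset\Aut(\fg)$ be a compact torus with Lie algebra $\ft$. Let $\eta\colon\fg\to\ft$ be a surjective, $T_1$-invariant linear map that vanishes on $[\fg,\fg]$. We form the group $\hat G=G\rtimes T_1$, with Lie algebra $\hat\fg=\fg\rtimes\ft$. Its complexification $\hat G_\IC=G_\IC\rtimes T_\IC$ is a connected solvable algebraic group. For the theory of such groups we refer to \cite[\S7, \S10, \S11]{Bor91}.

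Consider the maps
\[\iota\colon\fg\to\hat\fg,\quad \iota(X)=X+\eta(X),\qquad\qquad \pi\colon\hat\fg\to\ft,\quad \pi(X+D)=D-\eta(X).\]
The assumptions on $\eta$ show that $\pi$ is a homomorphism with kernel $\iota(\fg)$ and that $[\iota X,\iota Y]=\iota[X,Y]'$.

Let $\fq\subset\fg_\IC$ be a subalgebra for $[\,,\,]'$ with $\fg_\IC=\fq\oplus\bar\fq$. Let $Q$ be the smallest algebraic subgroup of $\hat G_\IC$ whose Lie algebra contains $\iota(\fq)$. We put $Z=\hat G_\IC/Q$ and denote the base point by $o$.

\begin{prop}\label{algebraic}
In this situation the following holds.
\begin{enumerate}
\item The map $\iota$ induces an isomorphism $\fg_\IC/\fq\to T_oZ$.
\item The group $T_1$ has a fixed point $z_0\in Z$, and $G$ acts simply transitively on $Z$.
\item If an element of $T_1$ has finite order and preserves $\fq$, then it fixes $o$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By minimality $Q$ is connected and normalises $\iota(\fq)$. Its image in $T_\IC$ is a subtorus whose Lie algebra contains $\eta(\fq)$. Every subtorus of $T_\IC$ is the complexification of a subtorus of $T_1$, so this Lie algebra is stable under conjugation. It therefore contains $\eta(\fq)+\eta(\bar\fq)=\ft_\IC$.

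It follows that a maximal torus $T'$ of $Q$ maps isomorphically onto $T_\IC$, and that $T'=uT_\IC u^{-1}$ for some $u\in G_\IC$. The subalgebra $\hat\fq=\iota(\fq)+\Lie T'$ is the direct sum of $\Lie T'$ and $\hat\fq\cap\fg_\IC$. So it is the Lie algebra of the algebraic group $T'U$, where $U=\exp(\hat\fq\cap\fg_\IC)$. By minimality $Q=T'U$.

Since $\pi\circ\Ad(u)=\pi$, the map $\pi$ is an isomorphism on $\Lie T'$. Hence
\[\hat\fg_\IC=\iota(\fg_\IC)\oplus\Lie T',\qquad \Lie Q=\iota(\fq)\oplus\Lie T',\]
which proves (1).

(2) We have $Z=G_\IC/U$, so $Z$ is an affine space of dimension $n$. The map $\fg\to\fg_\IC/\fq$ is bijective, so by (1) the orbit $\hat Go$ is open.

Embed $Z$ equivariantly as a closed subvariety of a rational $G_\IC$-module. The group $G$ acts unipotently on the underlying real vector space, and orbits of unipotent representations are closed \cite[Theorem~3.1.4]{CG90}. Thus $Go$ is closed. Since $T_1$ is compact, $\hat Go=T_1Go$ is closed as well. So $\hat G$ is transitive on $Z$.

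The point $z_0=u^{-1}o$ is fixed by $T_1$. Hence $Z=GT_1z_0=Gz_0$. For dimension reasons $G\to Z$, $x\mapsto xz_0$, is a covering, and $Z$ is simply connected.

(3) Such an element preserves $\iota(\fq)$ and so lies in the normaliser $N$ of $Q$. As $N$ contains $T'$, we have $N/Q\cong(N\cap G_\IC)/U$. This group is unipotent, hence torsion-free. So the element lies in $Q$.
\end{proof}

\subsection{Straightening the complex structure}

We return to the notation of Section~\ref{modifications}, with $x_0$ the image of the identity of $G$.

\begin{lem}\label{hom}
The map $\eta$ is surjective, vanishes on $[\fg,\fg]$, and is invariant under $T$ and $L$. It integrates to a homomorphism $\tau\colon G\to T_1$ that lifts $\chi$ and satisfies $\tau(\Gamma)\subset F$.
\end{lem}

\begin{proof}
By Nomizu's theorem \cite{Nom54}, every de Rham class of degree one has a unique left-invariant representative. So $\chi^{-1}d\chi=\xi+du$ with $\xi$ closed and left-invariant. Since $f^*\xi$ is left-invariant and cohomologous to $\xi$, it equals $\xi$. Then $u\circ f-u$ is constant. This constant is zero because $u$ is bounded, and hence $u$ is constant.

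Thus $\chi^{-1}d\chi=\eta\circ\omega$. This form is closed and $f$-invariant, which gives $\eta([\fg,\fg])=0$ and $\eta\circ L=\eta$. As $\chi$ is surjective, \eqref{dchi} shows that $\eta$ is $T$-invariant, and Sard's theorem shows that $\eta$ is surjective.

The homomorphism $\tau$ with differential $\eta$ lifts $\chi$, since the two maps have the same logarithmic derivative and agree at the base point. In particular $\tau(\Gamma)\subset T_0\cap T_1$.
\end{proof}

\begin{theo}\label{nil}
Let $f$ be an affine automorphism with a dense orbit of a nilmanifold $M=\Gamma\backslash G$, and let $J$ be an $f$-invariant complex structure. Then there is $y\in G$ such that
\[h(x)=x\cdot\tau(x)(y)\]
descends to a diffeomorphism of $M$ homotopic to the identity, $h_*J$ is left-invariant, and $hfh^{-1}$ is affine.
\end{theo}

\begin{proof}
We work on $G$ with the coframe $\theta=\tau^{-1}\omega$, which satisfies \eqref{mc}. By Proposition~\ref{reduction}, $J$ is given in this coframe by a constant endomorphism $J_0$ of $\fg$ that commutes with $F$. Let $\fq$ be its $(-i)$-eigenspace. Since $J$ is integrable, $\fq$ is a subalgebra for $[\,,\,]'$. By Lemma~\ref{hom} we may apply Proposition~\ref{algebraic}.

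Define $s\colon G\to\hat G$ and $D\colon G\to Z$ by
\[s(x)=x\,\tau(x),\qquad D(x)=s(x)\,o,\]
where the product is taken in $\hat G$. Then
\[s^{-1}ds=\tau^{-1}\omega+\tau^{-1}d\tau=\iota\circ\theta.\]
The bijection $\fg\to\fg_\IC/\fq$ takes $J_0$ to multiplication by $i$. So Proposition~\ref{algebraic}(1) shows that $D\colon(G,J)\to Z$ is a local biholomorphism. For $\gamma\in\Gamma$ the element $\tau(\gamma)$ lies in $F$ and fixes $o$ by Proposition~\ref{algebraic}(3). Hence
\[D(\gamma x)=\gamma x\,\tau(x)\tau(\gamma)\,o=\gamma D(x).\]

Now identify $G$ with $Z$ by $x\mapsto xz_0$. The complex structure of $Z$ becomes a left-invariant complex structure $J_1$ on $G$. Write $o=yz_0$. Since $T_1$ fixes $z_0$, the map $D$ becomes the map $h$ of the statement. It is $\Gamma$-equivariant, so it descends to a local biholomorphism $(M,J)\to(M,J_1)$ that induces the identity on the fundamental group. Such a map is a covering of degree one, hence a biholomorphism. It is homotopic to the identity because $M$ is aspherical.

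It remains to treat $f$. Let $\tilde f(x)=aL(x)$ be a lift and put $\alpha=\tau(a)^{-1}L\in\Aut(G)$. By Lemma~\ref{hom} we have $\tau(\tilde fx)=\tau(a)\tau(x)$, so $\tilde f^*\theta=\alpha\theta$. As $f$ preserves $J$, the automorphism $\alpha$ preserves $\fq$. It also commutes with $T_1$ and preserves $\eta$. Therefore it extends to an automorphism of $\hat G_\IC$ that is the identity on $T_\IC$ and preserves $Q$. Let $\alpha_Z$ be the induced map of $Z$.

In $\hat G$ we have $s(\tilde fx)=s(a)\,\alpha(s(x))$. Consequently $D\circ\tilde f=\Phi\circ D$, where $\Phi=s(a)\circ\alpha_Z$. This map satisfies
\[\Phi(xz)=aL(x)a^{-1}\,\Phi(z)\qquad(x\in G,\ z\in Z).\]
Under our identification it thus has the form $x\mapsto aL(x)a^{-1}b$ for some $b\in G$, which is affine.
\end{proof}

\begin{rem}
For a real torus the theorem says that $(M,J)$ is a complex torus. Some dynamical hypothesis is necessary here. The non-K\"ahler complex structures of \cite{Bla53} on real tori are preserved by all translations along a subtorus.
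\end{rem}

\subsection{Lipschitz conjugacies}

We use the following theorem of Parry \cite{Par69}: every $L^2$-eigenfunction of an ergodic affine map of a nilmanifold factors through the torus $\Gamma[G,G]\backslash G$. On this torus the map permutes the characters up to scalar factors, and its eigenspaces have dimension one. An eigenfunction is therefore supported on a single finite orbit of characters. In particular it is smooth.

\begin{cor}\label{lipschitz}
Let $g$ be an automorphism of a compact complex manifold $X$. Suppose that a bi-Lipschitz homeomorphism $\psi\colon X\to M$ conjugates $g$ to an ergodic affine map $f$ of a nilmanifold. Then $\psi$ is a diffeomorphism, and $g$ is holomorphically conjugate to an affine automorphism of $M$ with a left-invariant complex structure.
\end{cor}

\begin{proof}
By Rademacher's theorem, $J=\psi_*J_X$ is defined almost everywhere. It is bounded and $f$-invariant. The boundedness argument in the proof of Lemma~\ref{spectral} applies at almost every point and shows that each matrix coefficient of $J$ is a finite sum of $L^2$-eigenfunctions. So $J$ agrees almost everywhere with a smooth almost complex structure.

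If $w$ is a local holomorphic coordinate on $X$, the Lipschitz function $u=w\circ\psi^{-1}$ satisfies $du+i\,du\circ J=0$. This operator has smooth coefficients and injective symbol, so $u$ is smooth. Thus $\psi^{-1}$ is smooth. Being bi-Lipschitz, it is a diffeomorphism. Hence $J$ is integrable and Theorem~\ref{nil} applies.
\end{proof}

\section{A counterexample}\label{counterexample}

We now construct a complex manifold for which the cover in Theorem~\ref{general} is needed. The obstruction is a central element of the fundamental group that is not an orbit of any holomorphic circle action.

\subsection{The construction}

Let $S=S_1\times S_2$ with $S_1=S_2=SL_2(\IC)$, and let $\fs=\fs_1\oplus\fs_2$ be its real Lie algebra. Fix an irreducible cocompact lattice $\Gamma\subset S$ that contains the centre $Z(S)$. For example, take the units of norm one in an order of a quaternion division algebra over a totally imaginary quartic field, and adjoin $Z(S)$. Put $Y=\Gamma\backslash S$.

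We have $\fs_1=\fk\oplus\fb$, where $\fk=\mathfrak{so}_2(\IC)$ and $\fb$ consists of the upper triangular matrices. Define an endomorphism $J_S$ of $\fs$ as multiplication by $i$ on $\fk\oplus\fs_2$ and by $-i$ on $\fb$.

Write $\fs_\IC=\fs^+\oplus\fs^-$ for the decomposition into the $\pm i$-eigenspaces of the usual complex structure. These are commuting ideals. The $(-i)$-eigenspace of $J_S$ is $\fk^-\oplus\fb^+\oplus\fs_2^-$, which is a subalgebra. So $J_S$ makes $Y$ a complex manifold.

Put
\[c(t)=\diag(e^{i\pi t/2},e^{-i\pi t/2})\in S_1,\qquad \varphi=c(1).\]
The map $\Ad(\varphi)$ is complex linear and preserves $\fk$ and $\fb$, so it commutes with $J_S$. Right translations by $\varphi$ and by elements of $S_2$ are therefore holomorphic on $Y$. Let $X$ be the quotient of $Y\times\IC$ by the group $\IZ^2$ generated by
\[(y,z)\mapsto(y\varphi,z+1),\qquad (y,z)\mapsto(y,z+i).\]
It is a compact complex manifold of dimension seven, and the form $dz$ descends to it.

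Let $a=\diag(2,1/2)\in S_2$, and choose $\beta\in\IC$ such that $1,\re\beta,\im\beta$ are rationally independent. Then $g[y,z]=[ya,z+\beta]$ is a holomorphic automorphism of $X$.

\begin{lem}\label{ergodic}
The map $g$ is smoothly conjugate to an ergodic right translation of $M=Y\times\IC/(\IZ+i\IZ)$.
\end{lem}

\begin{proof}
The formula $\Psi(y,z)=[y\,c(\re z),z]$ defines a diffeomorphism $M\to X$, and
\[\Psi^{-1}g\Psi(y,z)=(yb,z+\beta),\qquad b=a\,c(-\re\beta).\]
The powers of $b$ leave every compact subset of $S$, and $\Gamma$ is irreducible. By the Howe--Moore theorem \cite{HM79}, right translation by $b$ is mixing on $Y$. Its product with an ergodic rotation is ergodic.
\end{proof}

\subsection{Holomorphic flows}

\begin{lem}\label{flows}
Every one-parameter group of automorphisms of $X$ has the form
\[[y,z]\mapsto[y\exp(tV),z+tw]\]
with $V\in\fs_2$ and $w\in\IC$.
\end{lem}

\begin{proof}
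Lift the generator to $Y\times\IC$ and write its $(1,0)$-part as $\sum u_jE_j$, where the $E_j$ are a basis of left-invariant $(1,0)$-fields. The functions $u_j$ are bounded, since $X$ is compact and $\IZ^2$ acts on the frame through the finite group generated by $\Ad(\varphi)$.

A left-invariant $(0,1)$-field $\bar W$ tangent to $S_2\times\IC$ commutes with every $E_j$. Holomorphy of the generator therefore gives $\bar Wu_j=0$. So the $u_j$ restrict to bounded holomorphic functions on the orbits of the complex Lie group $S_2\times\IC$. By Liouville's theorem they are constant on these orbits. The orbits are dense because $\Gamma$ is irreducible, so the $u_j$ are constant.

Thus the generator is an element $(V_1,V,w)$ of $\fs_1\oplus\fs_2\oplus\IC$. Its flow preserves the complex structure only if $\ad V_1$ commutes with $J_S$, that is, only if $V_1$ normalises $\fk$ and $\fb$. Both subalgebras are their own normalisers in $\fs_1$. Hence $V_1\in\fk\cap\fb=0$.
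\end{proof}

\begin{cor}\label{nocircle}
There is no action of $\IR/\IZ$ on $X$ by automorphisms such that the integral of $dz$ over an orbit equals $1$.
\end{cor}

\begin{proof}
Such an action would have $w=1$ in Lemma~\ref{flows}. Periodicity then gives $y\exp(V)=y\varphi$ for all $y\in Y$. So $\exp(V)\varphi^{-1}$ lies in the intersection of all conjugates of $\Gamma$. This is a discrete normal subgroup of $S$, hence central. But the component $\varphi^{-1}$ in $S_1$ is not central.
\end{proof}

\subsection{Absence of a homogeneous structure}

We need three facts about lattices.
\begin{enumerate}
\item Let $\Gamma'$ be a cocompact lattice in a connected Lie group $G'$, and let $A$ be the largest closed normal amenable subgroup of $G'$. Then $G'/A$ is semisimple with trivial centre and no compact factors, and the image of $\Gamma'$ in it is a cocompact lattice; see \cite{Aus63, Gen15} and \cite[Chapter~V]{Rag72}.
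\item A lattice in such a semisimple group has no non-trivial amenable normal subgroup. This follows from Borel's density theorem and the Tits alternative.
\item If two such semisimple groups contain isomorphic cocompact lattices and one of them has no factor $PSL_2(\IR)$, then they are isomorphic \cite{Mos73}.
\end{enumerate}

\begin{theo}\label{counter}
The complex structure $J=\Psi^*J_X$ on $M$ is preserved by an ergodic right translation. The manifold $(M,J)$ is not biholomorphic to any quotient $\Gamma'\backslash G'$ of a Lie group by a lattice, endowed with a left-invariant complex structure.
\end{theo}

\begin{proof}
The first claim is Lemma~\ref{ergodic}. Suppose that $X=\Gamma'\backslash G'$ with a left-invariant complex structure. We may assume that $G'$ is simply connected. Then $\dim G'=14$ and
\[\Gamma'\cong\pi_1(M)=\Gamma\times\IZ^2.\]
By (2), the largest amenable normal subgroup of $\Gamma\times\IZ^2$ is $Z(S)\times\IZ^2$. By (1) and (2) it corresponds to $\Gamma'\cap A$. So $G'/A$ contains a cocompact lattice isomorphic to $\Gamma/Z(S)$, and (3) gives $G'/A\cong PSL_2(\IC)^2$.

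It follows that the radical of $\Lie G'$ has dimension two and that a Levi factor is isomorphic to $\fs$. There is no non-zero homomorphism $\mathfrak{sl}_2(\IC)\to\mathfrak{gl}_2(\IR)$, so the Levi factor centralises the radical. The group $G'$ is unimodular, so the radical is abelian. Thus
\[G'=S\times\IR^2,\qquad A=Z(S)\times\IR^2.\]
The torsion subgroup of $\Gamma'\cap A$ has order four, so it is the whole torsion subgroup $Z(S)$ of $A$. Hence $\Gamma'\cap A=Z(S)\times\Lambda$, where $\Lambda=\Gamma'\cap\IR^2$.

Integration of $dz$ is a homomorphism $\pi_1(X)\to\IC$. It kills torsion and takes the value $1$ on a generator of $\IZ^2$. So it takes the value $1$ on some $v\in\Lambda$.

The elements $tv$, $t\in\IR$, are central in $G'$. Right translation by them is also a left translation, and hence holomorphic. It defines an action of $\IR/\IZ$ on $X$ whose orbits represent $v$. This contradicts Corollary~\ref{nocircle}.
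\end{proof}

\begin{rem}
Since $\varphi^2\in Z(S)\subset\Gamma$, the manifold $X$ has the double cover $Y\times\IC/(2\IZ+i\IZ)$, whose complex structure is left-invariant. So the cover of Theorem~\ref{general} is needed here, but degree two suffices.
\end{rem}

\begin{thebibliography}{HRSTW26}

\bibitem[Aus63]{Aus63}
L.~Auslander.
\newblock On radicals of discrete subgroups of Lie groups.
\newblock {\em Amer. J. Math.}, 85:145--150, 1963.

\bibitem[AG66]{AG66}
L.~Auslander and L.~W. Green.
\newblock $G$-induced flows.
\newblock {\em Amer. J. Math.}, 88:43--60, 1966.

\bibitem[Bla53]{Bla53}
A.~Blanchard.
\newblock Recherche de structures analytiques complexes sur certaines vari\'et\'es.
\newblock {\em C. R. Acad. Sci. Paris}, 236:657--659, 1953.

\bibitem[Bor91]{Bor91}
A.~Borel.
\newblock {\em Linear algebraic groups}.
\newblock Springer, second edition, 1991.

\bibitem[CG90]{CG90}
L.~J. Corwin and F.~P. Greenleaf.
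\newblock {\em Representations of nilpotent Lie groups and their applications. Part I}.
\newblock Cambridge University Press, 1990.

\bibitem[Gen15]{Gen15}
A.~Geng.
\newblock When are radicals of Lie groups lattice-hereditary?
\newblock {\em New York J. Math.}, 21:321--331, 2015.

\bibitem[Ghy95]{Ghy95}
\'E.~Ghys.
\newblock Holomorphic Anosov systems.
\newblock {\em Invent. Math.}, 119:585--614, 1995.

\bibitem[GW88]{GW88}
C.~S. Gordon and E.~N. Wilson.
\newblock Isometry groups of Riemannian solvmanifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 307:245--269, 1988.

\bibitem[HRSTW26]{HRSTW26}
K.~Hasegawa, S.~Rollenske, L.~Sillari, A.~Tomassini, and K.~Wehler.
\newblock Biholomorphism type of left-invariant complex structures on nilpotent Lie groups, 2026, arXiv:2606.31448.

\bibitem[HM79]{HM79}
R.~E. Howe and C.~C. Moore.
\newblock Asymptotic properties of unitary representations.
\newblock {\em J. Funct. Anal.}, 32:72--96, 1979.

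\bibitem[Mos73]{Mos73}
G.~D. Mostow.
\newblock {\em Strong rigidity of locally symmetric spaces}.
\newblock Princeton University Press, 1973.

\bibitem[Nom54]{Nom54}
K.~Nomizu.
\newblock On the cohomology of compact homogeneous spaces of nilpotent Lie groups.
\newblock {\em Ann. of Math. (2)}, 59:531--538, 1954.

\bibitem[Par69]{Par69}
W.~Parry.
\newblock Ergodic properties of affine transformations and flows on nilmanifolds.
\newblock {\em Amer. J. Math.}, 91:757--771, 1969.

\bibitem[Rag72]{Rag72}
M.~S. Raghunathan.
\newblock {\em Discrete subgroups of Lie groups}.
\newblock Springer, 1972.

\bibitem[Sha97]{Sha97}
R.~W. Sharpe.
\newblock {\em Differential geometry: Cartan's generalization of Klein's Erlangen program}.
\newblock Springer, 1997.

\bibitem[Sno86]{Sno86}
D.~M. Snow.
\newblock Invariant complex structures on reductive Lie groups.
\newblock {\em J. Reine Angew. Math.}, 371:191--215, 1986.

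\bibitem[Zha26]{Zha26}
J.~Zhang.
\newblock Invariant complex structures for affine automorphisms: a cocycle viewpoint, 2026, arXiv:2606.17794.

\bibitem[Zim84]{Zim84}
R.~J. Zimmer.
\newblock {\em Ergodic theory and semisimple groups}.
\newblock Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
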